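\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\tN}{\widetilde N}
\newcommand{\tph}{\widetilde\varphi}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\title{The exact frequency regularity in tame estimates for pseudodifferential operators and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity in $\xi$ is needed in the tame estimates of Lannes for symbols $\sigma(x,\xi)$ with Sobolev regularity in $x$. With $l$ derivatives measured in $L^\infty$ and $k$ derivatives measured in $H^s$, the tame bound on $H^s(\R^d)$, $s>t_0>d/2$, holds if and only if $k/(s-t_0)+2l/d\ge1$. We give necessary and sufficient conditions of the same kind for commutators with Fourier multipliers, at every order of the symbolic expansion and for every real $s$. For two variable symbols we prove tame Kato--Ponce estimates whose low norms can all be taken of $L^\infty$ type, again with exact thresholds. We also show that two estimates of Lannes are false as stated, and we give corrected versions.
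\end{abstract}

\section{Introduction}

\subsection{Setting and description of the results}

Nonlinear problems call for two kinds of information on pseudodifferential operators: bounds on Sobolev spaces, and commutator estimates. Extending the inequalities of Moser, Kato--Ponce \cite{KP} and Taylor \cite{T}, Lannes \cite{L} proved tame versions of both for symbols of limited smoothness in $x$.

Fix $t_0>d/2$. Let $M^m_l$ and $N^m_{k,s}$ be the symbol seminorms of order $m$ which control, respectively, $l$ derivatives in $\xi$ with values in $L^\infty_x$ and $k$ derivatives with values in $H^s_x$. Theorem 1 of \cite{L} states that, for $s\ge t_0$,
\begin{equation}\label{act}
|\Op(\sigma)u|_{H^s}\lesssim M^m_l(\sigma)|u|_{H^{s+m}}+N^m_{k,s}(\sigma)|u|_{H^{t_0+m}},
\end{equation}
with $l=d$ and $k=2[d/2]+2$. For $n\in\N$ and $a,b$ of orders $m_1,m_2$, put $m=m_1+m_2$, $b'=\nabla_x^{n+1}b$ and
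\[
\Rn(a,b)=\Op(a)\Op(b)-\sum_{|\alpha|\le n}\frac1{\alpha!}\Op(\partial_\xi^\alpha a\,D_x^\alpha b).
\]
The commutator, minus its expansion to order $n$, is $\Rn(a,b)-\Rn(b,a)$. The second term vanishes if $a=a(\xi)$, and in that case Theorem 3 of \cite{L} gives
\begin{equation}\label{com}
|\Rn(a,b)u|_{H^s}\lesssim M^{m_1}_r(a)\Big(M^{m_2}_l(b')|u|_{H^{s+m-n-1}}+N^{m_2}_{k,s+\mu-n-1}(b')|u|_{H^{t_0+m-\mu}}\Big)
\end{equation}
for $\min\{s,s+m_1\}>-t_0$. Here $\mu=\max\{m_1,n\}$, $r=n+2+[d/2]+d$, and $k,l$ are as above. For two variable symbols, Theorem 7 of \cite{L} offers two estimates. As observed there, one of them is not tame and the other is not strictly of Kato--Ponce type.

When only one kind of seminorm is used, the required regularity in $\xi$ is well understood. For bounds in terms of $L^\infty_x$ norms the critical value is $d/2$ \cite{CM,Su,Bo}; see Marschall \cite{Ma1,Ma2} for Sobolev coefficients and for Besov regularity in $\xi$. On the other hand, the argument of Beals and Reed \cite{BR} needs no derivative in $\xi$, but it uses Sobolev norms only and does not give the first term of (\ref{act}). When $b$ is a function, Li \cite{Li} proved higher order Kato--Ponce inequalities in $L^p$ for smooth homogeneous multipliers, and asked how the constants depend on the multiplier. Recently Frank \cite{F} showed that $[a(D),b(x)]$ need not be bounded when $a$ and $b$ are both Lipschitz.

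We show that the two terms of a tame estimate can compensate each other, so that the threshold falls below $d/2$, and we compute it.

\smallskip\noindent
{\bf Action on Sobolev spaces} (Theorem \ref{T1}). For $s>t_0$ and real $k,l>0$, estimate (\ref{act}) holds if and only if
\[
\frac{k}{s-t_0}+\frac{2l}{d}\ge1 .
\]
For $s\le t_0$, the companion estimate of \cite{L} holds if and only if $s+t_0>(d/2-k)_+$.

\smallskip\noindent
{\bf Commutators with multipliers} (Theorem \ref{T3}). Let $\delta=s+\mu-n-1-t_0$ be the gap between the two norms of $u$. If $\delta>0$, then in a range of $s$ which we determine, (\ref{com}) holds if and only if
\[
r>n+1\qquad\text{and}\qquad \frac k\delta+\frac{2l}d\ge1 .
\]
The condition on $r$ does not depend on the dimension. For $d=2$ and $n=0$, say, the values $(r,k,l)=(5,4,2)$ of \cite{L} can be replaced by $(1+\epsilon,1,1)$ in the whole range of $s$.

\smallskip\noindent
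{\bf Two variable symbols} (Theorem \ref{T4}). For $s>0$ and $m_1>0$ we prove estimates which are both tame and of Kato--Ponce type. If the low norm of $u$ is a Zygmund norm, then $a$ and $b$ need more than $n+1+d/2$ and $d/2$ derivatives. If it is a Sobolev norm, they need only $n+1+\kappa$ and $\kappa$ derivatives, where $\kappa=d\delta/(d+2\delta)$, provided that $a$ has more than $d/2$. Each condition is optimal. We do not treat two variable symbols when $s\le0$ or $m_1\le0$.

\smallskip
Theorem \ref{T4} uses a seminorm $\tN$ slightly larger than $N$. The distinction matters: Theorems 2 and 4 of \cite{L}, which pair $N$ with an $L^\infty$ type norm of $u$, are false as stated (Theorem \ref{T2} and Remark \ref{Rfalse}). This does not affect the symbols $\Sigma(v(x),\xi)$ which motivate \cite{L}; see Corollary \ref{C1}.

The method is to combine Bony's decomposition \cite{B} with a Littlewood--Paley decomposition in the variable $\xi$, and to cut each piece at its own frequency in $x$ (Proposition \ref{Pkey}). Section \ref{S2} describes these decompositions, Section \ref{S3} treats one operator, and Section \ref{S4} treats compositions. Two lemmas needed for counterexamples are proved in the appendices.

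\smallskip\noindent
{\bf Notations.} We write $D=-i\nabla$, $x_+=\max\{x,0\}$, $|\cdot|_p$ for the norm of $L^p(\R^d)$, and $\|T\|$ for the operator norm on $L^2$. The spectrum of a function is the support of its Fourier transform. Implicit constants depend only on $d$, on the indices and on fixed cut-off functions. Statements of \cite{L} are numbered as in the arXiv version.

\subsection{Reminder on Littlewood--Paley theory}

Let $\psi\in C_0^\infty$ be radial, with $0\le\psi\le1$, $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. Put $\varphi_0=\psi$ and $\varphi_j=\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot)$ for $j\ge1$. For $j\in\N$ and $q\in\Z$, set
\[
\tph_j=\sum_{j'\ge0,\ |j'-j|\le2}\varphi_{j'},\qquad u_j=\tph_j(D)u,\qquad S_q=\psi(2^{-q}D_x),\qquad \Delta_q=S_q-S_{q-1}.
\]
Then $|u|^2_{H^s}\sim\sum4^{js}|u_j|_2^2$ and $|u|_{C_*^s}\sim\sup2^{js}|u_j|_\infty$. One has
\begin{equation}\label{LP}
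\Big|\sum_j f_j\Big|_{H^s}^2\lesssim\sum_j4^{js}|f_j|_2^2
\end{equation}
if $f_j$ has spectrum in $\{\langle\xi\rangle\sim2^j\}$, or if $s>0$ and $f_j$ has spectrum in $\{|\xi|\lesssim2^j\}$. We also use Moser's inequality
\[
|fg|_{H^s}\lesssim|f|_\infty|g|_{H^s}+|f|_{H^s}|g|_\infty\qquad(s\ge0).
\]
It holds, with the same paraproduct proof, for the scalar product of two Hilbert-valued functions.

\section{Symbols}\label{S2}

All our estimates are a priori estimates. A \emph{symbol} is an element of $\mathcal S(\R^d_\xi;H^\infty(\R^d_x))$, a \emph{multiplier} is an element of $\mathcal S(\R^d_\xi)$, and $u\in\mathcal S$. An estimate \emph{holds} if it is true for all such data. Truncation in $\xi$ and mollification increase the seminorms below by at most a constant factor, so the estimates extend in the usual way to rough symbols.

For a Banach space $E$ and $k\ge0$, the norm of $C^k(\R^d;E)$ is the supremum of the derivatives of order at most $k$ if $k\in\N$, and the H\"older norm otherwise. Put
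\[
[c]_E=\sup_\xi|c(\cdot,\xi)|_E,\qquad \|c\|_{k,E,\lambda}=\|\xi\mapsto c(\cdot,\lambda\xi)\|_{C^k(\R^d;E)}.
\]
We write $p$ for $E=L^p$. When an integer $j$ is fixed, $\|c\|_{k,E}$ means $\|c\|_{k,E,2^j}$. With $\sigma_j=\varphi_j(\xi)\sigma$, define
\begin{gather*}
M^m_k(\sigma)=\sup_j2^{-jm}\|\sigma_j\|_{k,\infty,2^j},\qquad
N^m_{k,s}(\sigma)=\sup_j2^{-jm}\|\sigma_j\|_{k,H^s,2^j},\\
\tN^m_{k,s}(\sigma)^2=N^m_{k,0}(S_0\sigma)^2+\sum_{q\ge1}4^{qs}N^m_{k,0}(\Delta_q\sigma)^2 .
\end{gather*}
For $k\in\N$, the first two are equivalent to the seminorms of \cite{L}, low frequencies included. For symbols which are singular at $\xi=0$, see Remark \ref{Rlow}. Note that $N^m_{k,s}\lesssim\tN^m_{k,s}\lesssim N^m_{k,s+\epsilon}$.

We use two decompositions. The first is $\sigma=\sigma^\flat+\sigma^\sharp$, where
\[
\sigma^\flat=\sum_j\sigma_j^\flat,\quad \sigma_j^\flat=S_{j-4}\sigma_j,\qquad
\sigma^\sharp=\sum_j\sigma_j^\sharp,\quad \sigma_j^\sharp=\sum_{q\ge j-3}\Delta_q\sigma_j .
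\]
The function $\Op(\sigma_j^\flat)u=\Op(\sigma_j^\flat)u_j$ has spectrum in $\{\langle\xi\rangle\sim2^j\}$.

For the second, say that $c$ has \emph{range} $R$ if its Fourier transform in $\xi$ is supported in the ball of radius $R$. Equivalently, the kernel of $\Op(c)$ vanishes for $|x-y|>R$. Bernstein's inequality then gives
\begin{equation}\label{bern}
[\partial_\xi^\alpha c]_E\le(CR)^{|\alpha|}[c]_E,\qquad \|c\|_{k,E,\lambda}\lesssim(1+\lambda R)^k[c]_E .
\end{equation}
For fixed $j$, any $c$ is the sum of the pieces $c^{(\nu)}=\varphi_\nu(2^jD_\xi)c$, $\nu\in\N$, and
\begin{equation}\label{nu}
c^{(\nu)}\text{ has range }R_\nu:=2^{\nu+1-j},\qquad [c^{(\nu)}]_E\lesssim2^{-\nu k}\|c\|_{k,E}.
\end{equation}

\section{Operators}\label{S3}

Minkowski's inequality and the bound $|\widehat{u_j}|_1\lesssim2^{jd/2}|u_j|_2$ give
\begin{equation}\label{mink}
|\Op(c)u_j|_E\lesssim2^{jd/2}|u_j|_2\,\sup_\xi|e^{ix\cdot\xi}c(x,\xi)|_E .
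\end{equation}
We need a few other known bounds, whose short proofs we recall. In the next lemma, point i goes back to \cite{BR} and point ii to \cite{Su,Bo}.

\begin{lem}\label{L1}
{\bf i.} If $t>d/2$, then $\|\Op(c)\|\lesssim[c]_{H^t}$.

\noindent{\bf ii.} If $c$ has range $R$ and $x$-spectrum in $\{|\eta|\le P\}$, then $\|\Op(c)\|\lesssim(1+PR)^{d/2}[c]_\infty$.
\end{lem}

\begin{proof}
{\bf i.} Let $\widehat c$ be the Fourier transform in $x$. By the Cauchy--Schwarz inequality,
\[
|\widehat{\Op(c)u}(\eta)|^2\lesssim\int\langle\eta-\xi\rangle^{2t}|\widehat c(\eta-\xi,\xi)|^2|\widehat u(\xi)|^2d\xi ,
\]
and we integrate in $\eta$.

{\bf ii.} After a dilation we may assume $R=1$, and then $P\ge1$. The function $F(x',x)=c(x',D)u(x)$ has spectrum in $\{|\eta|\le P\}$ with respect to $x'$. Hence
\[
|\Op(c)u(x)|^2=|F(x,x)|^2\lesssim P^d\int\langle x-x'\rangle^{-d-1}|F(x',x)|^2dx' .
\]
For a unit cube $Q$, Plancherel's theorem and the condition on the range give $\int_Q|F(x',x)|^2dx\le[c]_\infty^2\int_{3Q}|u|^2$. Integrate the displayed inequality over $Q$ and sum over a tiling.
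\end{proof}

\begin{lem}\label{L2}
Let $h>d/2$ and $\lambda>0$, and let $f$ have spectrum in $\{|\xi|\le C\lambda\}$. If $p_1,p_2\in\{2,\infty\}$, $1/p=1/p_1+1/p_2$ and $s\ge0$, then
\[
|\Op(c)f|_p\lesssim\|c\|_{h,p_1,\lambda}|f|_{p_2},\qquad
|\Op(c)f|_{H^s}\lesssim\|c\|_{h,\infty,\lambda}|f|_{H^s}+\|c\|_{h,H^s,\lambda}|f|_\infty .
\]
\end{lem}

\begin{proof}
Take $d/2<h'<h$, and let $K(x,\cdot)$ be the inverse Fourier transform of $c(x,\lambda\xi)\psi(\xi/C)$. Then $\Op(c)f(x)=\int G(x,y)F(x,y)\,dy$, where $G=\langle y\rangle^{h'}K$ and $F=\langle y\rangle^{-h'}f(x-y/\lambda)$. View $F$ and $G$ as functions of $x$ with values in $L^2_y$. For $E=L^\infty$ or $H^s$, we have $|F|_E\lesssim|f|_E$. We also have $|G|_E\lesssim\|c\|_{h,E,\lambda}$, since compactly supported $C^h$ functions, scalar or Hilbert-valued, belong to $H^{h'}$. Now apply the inequalities of H\"older and Moser.
\end{proof}

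The threshold comes from the following combination of the two parts of Lemma \ref{L1}.

\begin{prop}\label{Pkey}
Let $\delta,k,l>0$ satisfy $k/\delta+2l/d\ge1$, and let $j\in\N$. Suppose that, for every $\nu\in\N$, the symbol $c_\nu$ has range $2^{\nu+2-j}$ and
\[
[c_\nu]_\infty\le2^{-\nu l}M,\qquad [c_\nu]_{H^{t_0+\delta}}\le2^{-\nu k}N .
\]
Then $\sum_\nu\|\Op(c_\nu)\|\lesssim M+2^{-j\delta}N$. In particular, by (\ref{nu}),
\begin{equation}\label{key}
\|\Op(c)\|\lesssim\|c\|_{l,\infty}+2^{-j\delta}\|c\|_{k,H^{t_0+\delta}} .
\end{equation}
\end{prop}

\begin{proof}
After decreasing $k$ and $l$, we have $k=\vartheta\delta$ and $l=(1-\vartheta)d/2$ for some $\vartheta\in(0,1)$. Put $h_\nu=j-\vartheta\nu$, so that $2^{-\nu k}=2^{-j\delta}2^{\delta h_\nu}$. By Lemma \ref{L1}.i, the terms with $h_\nu<0$ contribute $O(2^{-j\delta}N)$.

Choose $t\in(d/2,t_0)$, and then $\lambda\in(0,1)$ such that $\epsilon:=\lambda(t_0+\delta-t)-\delta>0$. When $h_\nu\ge0$, put $e_\nu=\psi(2^{-\lambda h_\nu}D_x)c_\nu$. Lemma \ref{L1} gives
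\begin{align*}
\|\Op(e_\nu)\|&\lesssim2^{-\nu l}\big(1+2^{\lambda h_\nu+\nu-j}\big)^{d/2}M\lesssim\big(2^{-\nu l}+2^{-(1-\lambda)h_\nu d/2}\big)M,\\
\|\Op(c_\nu-e_\nu)\|&\lesssim[c_\nu-e_\nu]_{H^t}\le2^{-\lambda h_\nu(t_0+\delta-t)}2^{-\nu k}N=2^{-\epsilon h_\nu}2^{-j\delta}N .
\end{align*}
The $h_\nu$ form an arithmetic progression, so both bounds are summable uniformly in $j$.
\end{proof}

We turn to $\sigma^\sharp$. From now on we use freely that multiplying $\sigma$ by a power of $\langle\xi\rangle$ changes its order and leaves the problem unchanged.

\begin{prop}\label{Psharp}
Let $k\ge0$, $s+t_0>(d/2-k)_+$, $s'\ge s$ and $p\in\N$. Then
\[
|\Op(\sigma^\sharp)u|_{H^s}\lesssim N^0_{k,s'-p}(\nabla_x^p\sigma)\,|u|_{H^{t_0+s-s'}} .
\]
\end{prop}

\begin{proof}
Let $c=\sigma_j^\sharp$. Its $x$-spectrum lies in $\{|\eta|\ge2^{j-4}\}$, so $\|c\|_{k,H^s}\lesssim2^{j(s-s')}N^0_{k,s'-p}(\nabla_x^p\sigma)$. By the triangle inequality it is enough to find $t<t_0$ such that
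\[
|\Op(c)u_j|_{H^s}\lesssim2^{jt}\|c\|_{k,H^s}|u_j|_2 .
\]
On the support of $\widehat c$ we have $\langle\xi+\eta\rangle\lesssim\langle\eta\rangle$. If $s\ge0$, (\ref{mink}) therefore gives the bound with $t=d/2$.

Let $s<0$ and $e=S_{j+2}c$. The same argument applies to $c-e$, for which $\langle\xi+\eta\rangle\sim\langle\eta\rangle$. Moreover $\|e\|_{k,2}\lesssim2^{j|s|}\|c\|_{k,H^s}$. If $k=0$, (\ref{mink}) gives $t=|s|+d/2<t_0$. If $k>0$, take $h>d/2$. By (\ref{mink}), Lemma \ref{L2}, (\ref{bern}) and the embedding $L^1\subset H^{-h}$,
\[
|\Op(e^{(\nu)})u_j|_2\lesssim2^{jd/2}[e^{(\nu)}]_2|u_j|_2,\qquad
|\Op(e^{(\nu)})u_j|_{H^{-h}}\lesssim2^{\nu h}[e^{(\nu)}]_2|u_j|_2 .
\]
Interpolate to $H^{-\vartheta h}$, where $0\le\vartheta\le1$ and $\vartheta h<\min\{|s|,k\}$, and sum in $\nu$ using (\ref{nu}). This gives $t=|s|+(1-\vartheta)d/2$. This number can be taken arbitrarily close to $\max\{d/2,|s|,|s|+d/2-k\}$, which is less than $t_0$.
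\end{proof}

Optimality will follow from three examples. Fix $\omega\in\mathcal S$ with spectrum in $\{|\xi|\le1/4\}$, such that $\omega(0)=1$ and $|\omega|\ge1/2$ on the unit ball. Fix also $0\le\theta\in C_0^\infty$, supported in $\{|\xi-e_1|\le1/4\}$ and equal to $1$ on $\{|\xi-e_1|\le1/8\}$, where $e_1=(1,0,\dots,0)$. The bounds on seminorms below are obtained by differentiation for integer regularity, and by interpolation otherwise. The first two examples adapt classical ones of Ching \cite{Ch} and Coifman--Meyer \cite{CM}.

\begin{exam}\label{E1}
Let $s',s''\in\R$ and $j_0,J\in\N$, and let $j$ run over $j_0+10,j_0+20,\dots,j_0+10J$. Put
\begin{align*}
\sigma&=\sum2^{-js'}\omega(x)e^{-i2^jx_1}\theta(2^{-j}\xi),& u&=\sum2^{-js''}e^{i2^jx_1}\omega&&\text{if }k\ge d/2,\\
\sigma&=\sum2^{-j(s'+k)}\omega(x)e^{-ix\cdot\xi}\theta(2^{-j}\xi),& \widehat u&=\sum2^{-j(s''+d/2)}\theta(2^{-j}\cdot)&&\text{if }k<d/2 .
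\end{align*}
In both cases $N^0_{k,s'}(\sigma)\lesssim1$, $|u|_{H^{s''}}\lesssim\sqrt J$, and
\[
\Op(\sigma)u=w\sum2^{j((d/2-k)_+-s'-s'')},
\]
where $w\neq0$ is a fixed function with spectrum in $\{|\xi|\le1/2\}$.
\end{exam}

\begin{exam}\label{E2}
For large $A$ and $B$, put
\[
\sigma=\omega(x/A)e^{-ix\cdot(\xi-Be_1)}\theta(\xi-Be_1),\qquad \widehat u=\theta(\cdot-Be_1).
\]
The $x$-spectrum of $\sigma$ lies in $\{|\eta|\le2\}$. For all $t\in\R$ and $p\in\N$,
\[
M_l^0(\nabla_x^p\sigma)\lesssim(AB)^l,\qquad \tN^0_{k,t}(\nabla_x^p\sigma)\lesssim(AB)^kA^{d/2},\qquad |u|_{H^t}\sim B^t .
\]
Moreover $\Op(D_{x_1}^p\sigma)u=(2\pi)^{-d}e^{iBx_1}\int\theta(\xi)^2(D_{x_1}-\xi_1)^p[\omega(x/A)]\,d\xi$. Since $\int\theta^2\xi_1^p\neq0$, this function has $H^t$ norm comparable to $A^{d/2}B^t$.
\end{exam}

The third example deals with the critical regularity $d/2$. It rests on the next lemma, proved in Appendix \ref{A1}. For $y\in\Z^d$ put $\varepsilon_y=e^{i\pi\sqrt2|y|^2}$.

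\begin{lem}\label{Lchirp}
For $p\in\N$ and $K>0$, there is a trigonometric polynomial $g=\sum_{y\in\Z^d} g_ye^{iy\cdot\xi}$ with $\|g\|_{C^{p+d/2}}\le1$ and $|\sum y_1^pg_y\varepsilon_y|\ge K$.
\end{lem}

\begin{exam}\label{E3}
The function $\chi(x)=e^{2\pi ix_1}\omega(x)\prod_{q=1}^d\frac{\sin\pi x_q}{\pi x_q}$ equals $1$ at the origin and vanishes on $\Z^d\setminus\{0\}$. Take $\zeta\in C_0^\infty(\{\xi_1>1\})$ equal to $1$ near the spectrum of $\chi$. With $g$ as in Lemma \ref{Lchirp}, and with sums over $\Z^d$, put
\[
f=\sum_{|y|\le2A}\varepsilon_y\chi(\cdot-y),\qquad c=\zeta(\xi)\sum_{|z|\le A}\chi(x-z)\,g(\xi-2\pi\sqrt2z).
\]
Uniformly in $K$ and $A\ge1$,
\[
|f|_\infty+\|c\|_{p+d/2,\infty,1}\lesssim1,\qquad |f|_2+\|c\|_{p+d/2,2,1}\lesssim A^{d/2}.
\]
We have $\varepsilon_{z+y}=\varepsilon_z\varepsilon_ye^{2\pi i\sqrt2z\cdot y}$. Hence, for $A$ large and $z\in\Z^d$ with $|z|\le A$,
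\[
|\Op(\partial_{\xi_1}^pc)f(z)|=\Big|\sum y_1^pg_y\varepsilon_y\Big|\ge K .
\]
Functions with spectrum in a fixed ball satisfy the sampling inequality $\sum_z|F(z)|^2\lesssim|F|_2^2$. Therefore $|\Op(\partial_{\xi_1}^pc)f|_2\gtrsim KA^{d/2}$.
\end{exam}

We can now give the exact form of Theorem 1 of \cite{L}.

\begin{theo}\label{T1}
Let $m\in\R$.

\noindent{\bf i.} Let $s\le t_0$ and $k\ge0$. The estimate $|\Op(\sigma)u|_{H^s}\lesssim N^m_{k,t_0}(\sigma)|u|_{H^{s+m}}$ holds if and only if $s+t_0>(d/2-k)_+$.

\noindent{\bf ii.} Let $s>t_0$ and $k,l>0$. Estimate (\ref{act}) holds if and only if $\dfrac k{s-t_0}+\dfrac{2l}d\ge1$.
\end{theo}

\begin{proof}
We take $m=0$.

{\bf i.} The part $\sigma^\flat$ is handled by Lemma \ref{L1}.i and (\ref{LP}), and $\sigma^\sharp$ by Proposition \ref{Psharp} with $s'=t_0$. If $s+t_0\le(d/2-k)_+$, Example \ref{E1} with $s'=t_0$, $s''=s$ turns the estimate into $J\lesssim\sqrt J$, which is false.

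{\bf ii.} Put $\delta=s-t_0$. The part $\sigma^\flat$ is handled by (\ref{key}) and (\ref{LP}), and $\sigma^\sharp$ by Proposition \ref{Psharp} with $s'=s$. Conversely, (\ref{act}) applied to Example \ref{E2} gives
\begin{equation}\label{test}
1\lesssim(AB)^lA^{-d/2}+(AB)^kB^{-\delta}.
\end{equation}
If $k/\delta<\vartheta<1-2l/d$, this fails for $A=T^{1-\vartheta}$, $B=T^\vartheta$ and $T\to\infty$.
\end{proof}

When the low norm of $u$ is of $L^\infty$ type, the threshold returns to $d/2$.

\begin{theo}\label{T2}
Let $s>0$, $\mu>0$, $m\in\R$ and $k\ge0$. The estimate
\[
|\Op(\sigma)u|_{H^s}\lesssim M^m_k(\sigma)|u|_{H^{s+m}}+\tN^m_{k,s+\mu}(\sigma)|u|_{C_*^{m-\mu}}
\]
holds if and only if $k>d/2$. With $N$ in place of $\tN$ it is false for every $k$, even if $m=\mu$ and $|u|_{C_*^0}$ is replaced by $|u|_\infty$.
\end{theo}

\begin{proof}
Let $k>d/2$ and $m=0$. Lemma \ref{L2} and (\ref{LP}) handle $\sigma^\flat$. Next, $\Op(\sigma^\sharp)u=\sum_{q\ge-3}f_q$, where $f_q=\sum_{j\le q+3}\Op(\Delta_q\sigma_j)u_j$ has spectrum in $\{|\xi|\lesssim2^q\}$. Lemma \ref{L2} gives $|f_q|_2\lesssim2^{q\mu}N^0_{k,0}(\Delta_q\sigma)|u|_{C_*^{-\mu}}$, and we conclude by (\ref{LP}). If $k\le d/2$, Example \ref{E3} with $p=0$ turns the estimate into $K\lesssim1$.

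For the last assertion take $m=\mu$. Let $j$ run over $10,20,\dots,10J$, and put $Z=2^{10J(s+m)}$. Let $\omega_j=\omega((x-x_j)/A_j)$, where $A_j^{d/2}=2^{-j(s+m)}Z\ge1$ and the points $x_j$ are so far apart that $\sum|\omega_j|\lesssim1$. For $L\ge1$ set
\[
u=\sum e^{i2^jx\cdot e_1}\omega_j,\qquad \sigma=\sum2^{jm}e^{iL2^jx\cdot e_1}\omega_j(x)\theta(2^{-j}\xi).
\]
Then $|u|_\infty+M_k^m(\sigma)\lesssim1$, $|u|_{H^{s+m}}\sim\sqrt JZ$ and $N^m_{k,s+m}(\sigma)\lesssim L^{s+m}Z$. On the other hand, $\Op(\sigma)u=\sum2^{jm}e^{i(L+1)2^jx\cdot e_1}\omega_j^2$ has $H^s$ norm comparable to $\sqrt JL^sZ$. The estimate would give $\sqrt JL^s\lesssim\sqrt J+L^{s+m}$. Letting $J\to\infty$ and then $L\to\infty$ yields a contradiction.
\end{proof}

\begin{rem}\label{Rfalse}
The last example vanishes near $\xi=0$ and contradicts Theorem 2 of \cite{L}. For $a=\xi_1^{n+1}$ and $b=D_{x_1}^{-n-1}\sigma$ one has $\Rn(a,b)=\Op(\sigma)$, so it also contradicts Theorem 4 of \cite{L}. The proofs given there use the inequality $\tN\lesssim N$, which exchanges a sum over dyadic blocks with a supremum over $\xi$.
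\end{rem}

\section{Composition and commutator estimates}\label{S4}

Throughout this section, $n\in\N$, $m=m_1+m_2$, and
\[
\mu\ge\mu_0:=\max\{m_1,n\},\qquad s_1:=s+\mu-n-1,\qquad\delta:=s_1-t_0 .
\]
In the proofs we take $m_2=0$, which is no restriction. The cancellation in $\Rn$ is expressed by the following identity.

\begin{lem}\label{Lid}
Let $a$ be a symbol or a multiplier of range $R$. Put $b^<=\psi(RD_x)b$ and $b^>=b-b^<$. Then
\[
\Rn(a,b)=\Op(a)\Op(b^>)+\Op(\pi(a,b)),
\]
where, with convolutions in $x$ and kernels satisfying $|K_\alpha|_1\le C^{|\alpha|+1}$,
\[
b^>=-R^{n+1}K_0*b',\qquad \pi(a,b)=R^{n+1}\sum_\alpha\frac1{\alpha!}\big(R^{-|\alpha|}\partial_\xi^\alpha a\big)(K_\alpha*b').
\]
\end{lem}

\begin{proof}
The symbol of $\Op(a)\Op(b^<)$ is $a(x,\xi+D_x)b^<(\cdot,\xi)$. Since $a$ is entire of exponential type in $\xi$, this is the sum of the convergent series $\sum\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b^<$. The identity thus holds with
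\[
\pi(a,b)=\sum_{|\alpha|>n}\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b^<-\sum_{|\alpha|\le n}\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b^> .
\]
To construct the kernels we may assume $R=1$ by scaling. For $|\alpha|>n$ we use Bernstein's inequality. For $|\alpha|\le n$, write $1=\sum_{|\gamma|=n+1}c_\gamma\eta^{2\gamma}|\eta|^{-2n-2}$. The functions $\eta^{\alpha+\gamma}|\eta|^{-2n-2}(1-\psi(\eta))$ are classical symbols of negative order, so their inverse Fourier transforms are integrable.
\end{proof}

By (\ref{bern}), the series for $\pi(a,b)$ can be estimated term by term, like $R^{n+1}$ times the product $ab'$. We do so below without further comment.

\subsection{Commutators with Fourier multipliers}

The next lemma excludes the endpoint $r=n+1$. The case $n=0$ is due to Frank \cite{F}. A proof for all $n$ is given in Appendix \ref{A2}.

\begin{lem}\label{Llip}
For every $K$ there are $f(\xi),g(x)\in C_0^\infty$ with $|\nabla^{n+1}f|_\infty\le1$, $|\nabla^{n+1}g|_\infty\le1$ and $\|\Rn(f,g)\|>K$.
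\end{lem}

\begin{theo}\label{T3}
Let $s,m_1,m_2\in\R$, $\mu\ge\mu_0$, $r\ge n+1$, $k>0$ and $0<l\le t_0$. Estimate (\ref{com}) holds for all multipliers $a$ and symbols $b$ if and only if both of the following conditions are satisfied:
\begin{itemize}
\item[(a)] $\min\{s,s+m_1\}+t_0>(d/2-k)_+$;
\item[(b)] either $\delta\le0$, or else $r>n+1$ and $k/\delta+2l/d\ge1$.
\end{itemize}
If (a) holds and $\delta\le0$, the first term on the right of (\ref{com}) can be omitted.
\end{theo}

\begin{proof}
$\bullet$ {\bf Control of $\Rn(a,b^\sharp)$.} This operator is a linear combination of $a(D)\Op(b^\sharp)$ and of the $\Op(D_x^\alpha b^\sharp)(\partial^\alpha a)(D)$, $|\alpha|\le n$. For the first, apply Proposition \ref{Psharp} in $H^{s+m_1}$ with $s'=s+\mu$ and $p=n+1$. For the others, apply it in $H^s$ with $s'=s+\mu-|\alpha|$ and $p=n+1-|\alpha|$. Condition (a) allows this, and all the terms are bounded by $M^{m_1}_n(a)N^0_{k,s_1}(b')|u|_{H^{t_0+m_1-\mu}}$.

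$\bullet$ {\bf Control of $\Rn(a,b^\flat)$.} Put $T_j=\Rn(a,b_j^\flat)=\Rn(\tph_ja,b_j^\flat)$. The function $T_ju=T_ju_j$ has spectrum in $\{\langle\xi\rangle\sim2^j\}$. By (\ref{LP}) it suffices to prove
\begin{equation}\label{Tj}
\|T_j\|\lesssim2^{j(m_1-n-1)}M^{m_1}_r(a)\big(M_l^0(b')+2^{-j\delta}N^0_{k,s_1}(b')\big).
\end{equation}
Let $\delta\le0$. By Taylor's formula, the symbol $\rho$ of $T_j$ satisfies
\[
|\widehat\rho(\eta,\xi)|\lesssim2^{j(m_1-n-1)}M_{n+1}^{m_1}(a)\,|\eta|^{n+1}\,|\widehat{b_j^\flat}(\eta,\xi)| .
\]
Since $|\eta|\le2^j$ here, Lemma \ref{L1}.i with $t=t_0$ gives (\ref{Tj}) without its first term.

Let $\delta>0$. Translating $c$ in $x$ conjugates $\Op(c)$ by a unitary operator, so $\|\Op(K*c)\|\le|K|_1\|\Op(c)\|$. Apply Lemma \ref{Lid} to each multiplier $(\tph_ja)^{(\nu)}$. By (\ref{nu}),
\[
\|T_j\|\lesssim\sum_\nu R_\nu^{n+1}2^{jm_1-\nu r}M_r^{m_1}(a)\,\|\Op(\nabla_x^{n+1}b_j^\flat)\| .
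\]
The series converges because $r>n+1$, and (\ref{key}) gives (\ref{Tj}).

$\bullet$ {\bf Necessity of (a).} Take $b=\sigma$ and $u$ from Example \ref{E1}, with $s'=s+\mu$ and $s''=t_0+m_1-\mu$. If $m_1\le0$, let $a=\psi$; then $\Rn(a,b)u=\Op(b)u$. If $m_1>0$, let $a=\sum2^{jm_1}\tph_j$, summed over the same $j$; then $\Rn(a,b)u=-\Op(b)a(D)u$. If (a) fails, the left side of (\ref{com}) is $\gtrsim J$ in both cases. The right side is $\lesssim C_J2^{j_0((l-k)_+-t_0)}+\sqrt J$. Let $j_0\to\infty$ and then $J\to\infty$.

$\bullet$ {\bf Necessity of (b).} Let $\delta>0$. Take $b=\sigma$ and $u$ from Example \ref{E2}, and $a=B^{m_1-n-1}\xi_1^{n+1}\theta(\xi/B)$. Then $M_r^{m_1}(a)\lesssim1$. Since $a$ is a polynomial at all the frequencies involved, $\Rn(a,b)=B^{m_1-n-1}\Op(D_{x_1}^{n+1}b)$. So (\ref{com}) implies (\ref{test}), and hence $k/\delta+2l/d\ge1$.

Finally let $r=n+1$. Take $f,g$ from Lemma \ref{Llip}, and $w$ with $\widehat w\in C_0^\infty$, $|w|_2=1$ and $|\Rn(f,g)w|_2>K$. Put
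\[
a=B^{m_1-n-1}f(\xi-Be_1),\qquad b=g(x)\theta(\xi/B),\qquad u=e^{iBx_1}w .
\]
For large $B$ we have $M^{m_1}_{n+1}(a)+M_l^0(b')\lesssim1$, uniformly in $K$. Divide (\ref{com}) by $B^{s+m_1-n-1}$. The second term on the right becomes $O_K(B^{-\delta})$, and letting $B\to\infty$ gives $K\lesssim1$, a contradiction.
\end{proof}

\begin{rem}\label{Rlow}
{\bf i.} The choice $\mu=\mu_0$ improves Theorem 3 of \cite{L}. The choice $\mu=t_0+n+1-s$, for which $\delta=0$, improves the Calder\'on--Coifman--Meyer estimate of its Theorem 6.

{\bf ii.} Symbols which are singular at $\xi=0$ are covered too. By (\ref{mink}), the blocks $\sigma_j$ with $j\le3$ need no regularity in $\xi$ in Theorem \ref{T1}. In Theorem \ref{T3}, for $j\le3$, (\ref{mink}) bounds each term of $\Rn(a,b_j)u$ in $H^s$ by $M_n^{m_1}(a)[b_j]_{H^{s+\mu}}|u_j|_2$. The blocks $j\ge4$ involve no derivative of $a$ on the unit ball. So, as in \cite[Th.~3.i]{L}, it is enough near the origin that $a$ have $n$ bounded derivatives and that $b$ be bounded in $H^{s+\mu}$.
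\end{rem}

\subsection{Composition of two operators of limited regularity}

For $\delta>0$ put
\[
\kappa=\frac{d\delta}{d+2\delta},\qquad\text{so that}\qquad \frac\kappa\delta+\frac{2\kappa}d=1\quad\text{and}\quad\kappa<\frac d2 .
\]
We begin with one dyadic block.

\begin{prop}\label{Ptwo}
Fix $j$. Let $a,b$ be symbols, with the $x$-spectrum of $b$ in $\{|\eta|\le2^j\}$. Write $2^{j(n+1)}\Rn(a,b)=\Op(\rho(a,b))$, $\mathsf A_E=\|a\|_{k_1,E}$ and $\mathsf B_E=\|b'\|_{k_2,E}$.

\noindent{\bf i.} If $k_1>n+1+d/2$ and $k_2>d/2$, then
\[
|\Op(\rho)u_j|_2\lesssim\mathsf B_\infty\min\{\mathsf A_\infty|u_j|_2,\ \mathsf A_2|u_j|_\infty\}.
\]
{\bf ii.} If $k_1>\max\{n+1,d/2\}$, then for $p\in\{2,\infty\}$ and $t\ge0$,
\[
[\rho]_p\lesssim\mathsf A_p[b']_\infty,\qquad [\rho]_{H^t}\lesssim\mathsf A_\infty[b']_{H^t}+\mathsf A_{H^t}[b']_\infty .
\]
{\bf iii.} If $\delta>0$, $k_1\ge n+1+\kappa$, $k_1>d/2$ and $k_2\ge\kappa$, then
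\[
\|\Op(\rho)\|\lesssim\mathsf A_\infty\mathsf B_\infty+2^{-j\delta}\big(\mathsf A_\infty\mathsf B_{H^{s_1}}+\mathsf A_{H^{s_1}}\mathsf B_\infty\big).
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{Lid} to each $a^{(\nu)}$, with $R=R_\nu$. Then
\[
2^{j(n+1)}R_\nu^{n+1}\sim2^{\nu(n+1)},\qquad b^>=\sum_{q=0}^\nu\Delta_{j-q}b,\qquad 2^{j(n+1)}[\Delta_{j-q}b]_E\lesssim2^{q(n+1)}[b']_E .
\]

{\bf i.} Choose $d/2<h<\min\{k_1-n-1,k_2\}$. By (\ref{bern}) and (\ref{nu}), $\|a^{(\nu)}\|_{h,p}\lesssim2^{\nu(h-k_1)}\mathsf A_p$. Apply Lemma \ref{L2} with $\lambda=2^j$, twice to $\Op(a^{(\nu)})\Op(b^>)u_j$ and once to $\Op(\pi(a^{(\nu)},b))u_j$. We obtain the stated bound multiplied by $2^{\nu(n+1+h-k_1)}$, which is summable.

{\bf ii.} Choose $\max\{n+1,d/2\}<h<k_1$. By the inequalities of H\"older and Moser, $2^{j(n+1)}\pi(a^{(\nu)},b)$ satisfies the stated bounds with the factor $2^{\nu(n+1-k_1)}$. At a point $\xi$, the symbol of $\Op(a^{(\nu)})\Op(\Delta_{j-q}b)$ is the function
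\[
a^{(\nu)}(x,\xi+D_x)\Delta_{j-q}b(\cdot,\xi).
\]
Apply Lemma \ref{L2} with $\lambda=2^{j-q}$, for which $\lambda R_\nu\sim2^{\nu-q}$. After multiplication by $2^{j(n+1)}$, this symbol satisfies the stated bounds with the factor
\[
2^{(\nu-q)h}\,2^{-\nu k_1}\,2^{q(n+1)}\le2^{\nu(h-k_1)} .
\]
So $\rho(a^{(\nu)},b)$ satisfies them with the summable factor $(\nu+1)2^{\nu(h-k_1)}$.

{\bf iii.} Put $a^{\le\nu}=\sum_{\nu'\le\nu}a^{(\nu')}$ and $\beta_\nu=\sum_{\nu'<\nu}b^{(\nu')}$. Then
\[
\Op(\rho)=\sum_\nu\Op(c_\nu)+\sum_\nu\Op(a^{(\nu)})\,2^{j(n+1)}\Op(\beta_\nu^>),
\]
where $c_\nu=\rho(a^{\le\nu},b^{(\nu)})+2^{j(n+1)}\pi(a^{(\nu)},\beta_\nu)$ has range $2R_\nu$. Use point ii for the first term of $c_\nu$, and the bound on $\pi$ in its proof for the second. Since $k_2\ge\kappa$ and $k_1-n-1\ge\kappa$, we get
\[
[c_\nu]_\infty\lesssim2^{-\nu\kappa}\mathsf A_\infty\mathsf B_\infty,\qquad
[c_\nu]_{H^{s_1}}\lesssim2^{-\nu\kappa}\big(\mathsf A_\infty\mathsf B_{H^{s_1}}+\mathsf A_{H^{s_1}}\mathsf B_\infty\big).
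\]
Proposition \ref{Pkey}, with $k=l=\kappa$, therefore bounds the first sum.

For the second sum, apply Lemma \ref{L1}.ii to each $\Delta_{j-q}b^{(\nu')}$:
\begin{align*}
2^{j(n+1)}\|\Op(\beta_\nu^>)\|&\lesssim\mathsf B_\infty\sum_{q=0}^\nu2^{q(n+1)}\sum_{\nu'<\nu}2^{-\nu'\kappa}\big(1+2^{(\nu'-q)d/2}\big)\\
&\lesssim\mathsf B_\infty\big(2^{\nu(n+1)}+(\nu+1)2^{\nu(\max\{n+1,d/2\}-\kappa)}\big)\lesssim\mathsf B_\infty2^{\nu(k_1-\kappa)} .
\end{align*}
It remains to apply Proposition \ref{Pkey}, with $k=l=\kappa$, to the symbols $2^{\nu(k_1-\kappa)}a^{(\nu)}$.
\end{proof}

From now on $a$ is the sum of a multiplier and a symbol, and $\tN(a)$ refers to the symbol part. The multiplier is the limit of $a$ as $x\to\infty$, so $M^{m_1}_{k_1}(a)$ controls both parts. Put
\begin{align*}
\mathcal E&=M^{m_1}_{k_1}(a)\tN^{m_2}_{k_2,s_1}(b')+\tN^{m_1}_{k_1,s_1}(a)M^{m_2}_{k_2}(b'),\\
\mathcal E_0&=M^{m_1}_{k_1}(a)\tN^{m_2}_{k_2,s+\mu}(b)+\tN^{m_1}_{k_1,s+\mu}(a)M^{m_2}_{k_2}(b).
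\end{align*}
We study the estimate
\begin{equation}\label{KP}
|\Rn(a,b)u|_{H^s}\lesssim M^{m_1}_{k_1}(a)M^{m_2}_{k_2}(b')|u|_{H^{s+m-n-1}}+\mathcal E\,|u|_X .
\end{equation}

\begin{theo}\label{T4}
Let $s>0$, $m_1>0$, $m_2\in\R$, $\mu\ge m_1$, $\mu>n+1$ and $k_1,k_2\ge0$.

\noindent{\bf i.} Let $\mu>m_1$ and $X=C_*^{m-\mu}$. Then (\ref{KP}) holds if and only if
\[
k_1>n+1+d/2\qquad\text{and}\qquad k_2>d/2 .
\]
{\bf ii.} Let $\delta>0$ and $X=H^{t_0+m-\mu}$. Then (\ref{KP}) holds if
\[
k_1\ge n+1+\kappa,\qquad k_2\ge\kappa\qquad\text{and}\qquad k_1>d/2 .
\]
The first two conditions are necessary. For $\mu=m_1$, the value used in \cite{L}, all three are necessary.

\noindent{\bf iii.} The sufficiency in i remains true for $\mu>\mu_0$ if $\mathcal E$ is replaced by $\mathcal E_0$. The sufficiency in ii remains true for $\mu\ge\mu_0$ if $\mathcal E$ is replaced by $\mathcal E+\mathcal E_0$. Here $\mu>n+1$ is not required.
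\end{theo}

\begin{proof}
We prove the positive statements together, and speak of case i or case ii according to $X$. Telescoping $\Rn(S_qa,S_qb_j)$ in $q$ gives
\[
\Rn(a,b)u=\sum_{j\ge0}\Rn(S_{j-4}a,b_j^\flat)u+\sum_{q\ge-3}(F_q+G_q),
\]
where
\[
F_q=\sum_{j\le q+3}\Rn(S_{q-1}a,\Delta_qb_j)u,\qquad G_q=\sum_{j\le q+3}\Rn(\Delta_qa,S_qb_j)u .
\]

$\bullet$ {\bf Control of the first sum.} Its $j$-th term has spectrum in $\{\langle\xi\rangle\sim2^j\}$. It is unchanged if $a$ and $u$ are replaced by $\tph_ja$ and $u_j$. In case i, Proposition \ref{Ptwo}.i and (\ref{LP}) bound the sum by the first term of (\ref{KP}); the proof of the bound with $\mathsf A_\infty$ applies to multipliers as well. In case ii, use Proposition \ref{Ptwo}.iii for the symbol part of $a$, and (\ref{Tj}) with $r=k_1$, $k=l=\kappa$ for the multiplier part. By (\ref{LP}), this gives the right side of (\ref{KP}).

$\bullet$ {\bf Control of $F_q$ and $G_q$.} Let $\tau=n+1$ when proving i or ii, and $\tau=0$ when proving iii. Thus $\mu>\tau$. Put
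\[
V_j=|u_j|_\infty\ \text{ in case i},\qquad V_j=2^{jd/2}|u_j|_2\ \text{ in case ii},\qquad W_{p,j}=2^{jm_1+(p-j)\mu_0}V_j .
\]
In case i, the sequence $2^{j(m_1-\mu)}V_j$ is $O(|u|_X)$ and $\mu>\mu_0$. In case ii, its sum is $O(|u|_X)$ and $\mu\ge\mu_0$. In both cases,
\begin{equation}\label{W}
\sum_{j\le p+4}W_{p,j}\lesssim2^{p\mu}|u|_X\qquad(p\ge-4).
\end{equation}
By Lemma \ref{L2} in case i and (\ref{mink}) in case ii, we have
\begin{equation}\label{V}
|\Op(c)u_j|_E\lesssim\|c\|_{h,E}V_j\qquad(E=L^2,L^\infty),
\end{equation}
with $h=\min\{k_1-n,k_2\}$ in case i and $h=0$ in case ii.

Let $p\ge j-3$, and let $c$ be of order $m_1$. We claim that
\begin{equation}\label{hi}
|\Rn(c,\Delta_pb_j)u|_2\lesssim W_{p,j}\min\big\{M^{m_1}_{k_1}(c)N^0_{k_2,0}(\Delta_pb),\ N^{m_1}_{k_1,0}(c)M^0_{k_2}(\Delta_pb)\big\}.
\end{equation}
Indeed, $v=\Op(\Delta_pb_j)u$ is estimated in $L^2$ and in $L^\infty$ by (\ref{V}), and it has spectrum in $\{|\xi|\lesssim2^p\}$. Since $k_1>d/2$, Lemma \ref{L2} applies to each term of $\Op(c)v=\sum_{j'\le p+C}\Op(c_{j'})v_{j'}$. This produces the factor $\sum2^{j'm_1}\lesssim2^{pm_1}$, because $m_1>0$. The terms $\Op(\partial_\xi^\alpha c\,D_x^\alpha\Delta_pb_j)u$ are estimated directly by (\ref{V}), with the factor $2^{j(m_1-|\alpha|)+p|\alpha|}$. Both factors are $\lesssim2^{jm_1+(p-j)\mu_0}$, which proves (\ref{hi}).

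From (\ref{hi}) and (\ref{W}) we get
\[
|F_q|_2\lesssim2^{q\mu}M^{m_1}_{k_1}(a)N^0_{k_2,0}(\Delta_qb)|u|_X .
\]
In $G_q$, write $S_qb_j=b_j^\flat+\sum_{p=j-3}^q\Delta_pb_j$. By (\ref{hi}), the term $\Delta_pb_j$ contributes at most a constant times
\[
N^{m_1}_{k_1,0}(\Delta_qa)\,2^{-p\tau}M^0_{k_2}(\nabla_x^\tau b)\,W_{p,j}.
\]
The term $\Rn(\Delta_qa,b_j^\flat)u=\Rn(\tph_j\Delta_qa,b_j^\flat)u_j$ obeys the same bound with $p=j-4$. To see this, note that $\|\nabla_x^{n+1}b_j^\flat\|_{k_2,\infty}\lesssim2^{j(n+1-\tau)}M^0_{k_2}(\nabla_x^\tau b)$. Then use Proposition \ref{Ptwo}.i in case i, and Proposition \ref{Ptwo}.ii with (\ref{mink}) in case ii. Summing in $j$ by (\ref{W}), and then over $p\le q$, we find
\[
|G_q|_2\lesssim2^{q(\mu-\tau)}N^{m_1}_{k_1,0}(\Delta_qa)M^0_{k_2}(\nabla_x^\tau b)|u|_X .
\]
The functions $F_q$ and $G_q$ have spectrum in $\{|\xi|\lesssim2^q\}$, and $s>0$. So (\ref{LP}) bounds their sum in $H^s$ by $\mathcal E|u|_X$ if $\tau=n+1$, and by $\mathcal E_0|u|_X$ if $\tau=0$.

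$\bullet$ {\bf Necessity in i.} We use Example \ref{E3} with $u=f$.

If $k_2\le d/2$, take $p=0$, $b=D_{x_1}^{-n-1}c$ and $a=\xi_1^{n+1}\psi(\xi/C)$, with $C$ a large fixed constant. Then $\Rn(a,b)=\Op(c)$, and (\ref{KP}) gives $KA^{d/2}\lesssim A^{d/2}$, which is false.

If $k_1\le n+1+d/2$, take $p=n+1$, $a=c$ and $b=\beta(x)\zeta(\xi)$, where
\[
\beta=\epsilon^{-n-1}e^{i\epsilon x_1}\omega(x/A),\qquad\epsilon=A^{-1/2}.
\]
The right side of (\ref{KP}) is again $O(A^{d/2})$. For $A$ large, $\zeta=1$ near the spectrum of $\beta f$. Expanding the trigonometric polynomial $g$ in a Taylor series, we get, uniformly in $x$,
\[
\Rn(a,b)f=\sum_{|\alpha|>n}\frac{D^\alpha\beta}{\alpha!}\Op(\partial_\xi^\alpha c)f
=\frac{e^{i\epsilon x_1}\omega(x/A)}{(n+1)!}\Op(\partial_{\xi_1}^{n+1}c)f+O_K(\epsilon).
\]
The sampling inequality gives $|\Rn(a,b)f|_2\gtrsim KA^{d/2}$ for $A$ large, a contradiction.

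$\bullet$ {\bf Necessity in ii.} The first example used for the necessity of (b) in Theorem \ref{T3} gives (\ref{test}) with $k=l=k_2$. Hence $k_2\ge\kappa$.

Next take $u$ as in Example \ref{E2}, and
\[
a=B^{m_1}\theta(x/A)e^{-ix\cdot(\xi-Be_1)}\theta(\xi-Be_1),\qquad b=\psi(4x/A)\theta(\xi/B).
\]
The seminorms $M$ of $a$ and $b'$ are $O((AB)^{k_1})$ and $O(A^{-n-1})$. Their seminorms $\tN$ obey the same bounds multiplied by $A^{d/2}$. The $x$-supports of $a$ and $b$ are disjoint, so
\[
\Rn(a,b)u=\Op(a)\Op(b)u=\gamma_AB^{m_1}\theta(x/A)e^{iBx_1},
\]
where $\gamma_A\to(2\pi)^{-d}\int\theta^2$ as $A\to\infty$. Thus (\ref{KP}) gives $1\lesssim(AB)^{k_1-n-1}(A^{-d/2}+B^{-\delta})$. If $A^{d/2}=B^\delta$, this common value is $(AB)^\kappa$. Hence $k_1\ge n+1+\kappa$.

Finally let $\mu=m_1$ and $k_1\le d/2$. Take $c,f$ from Example \ref{E3} with $p=0$. For large $\lambda$, put
\[
a=\lambda^{m_1}c(\lambda x,\xi/\lambda),\qquad b=f(\lambda x)\psi(\xi),\qquad u=\omega .
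\]
The $\xi$-supports of $a$ and $b$ are disjoint, so $\Rn(a,b)u(x)=\lambda^{m_1}[\Op(c)(f\omega(\cdot/\lambda))](\lambda x)$. This function has spectrum in $\{\xi_1\ge\lambda\}$, and its $H^s$ norm is $\gtrsim\lambda^{s+m_1-d/2}KA^{d/2}$ for $\lambda$ large. The right side of (\ref{KP}) is $\lesssim\lambda^{n+1}+\lambda^{s+m_1-d/2}A^{d/2}$. Since $\delta>0$, we have $s+m_1-d/2>n+1$. Letting $\lambda\to\infty$ gives $K\lesssim1$, a contradiction.
\end{proof}

For the symbols which occur in quasilinear problems, the result takes a simple form.

\begin{cor}\label{C1}
Let $s,m_1,m_2>0$ and $m=m_1+m_2>n$. Let $a=\Sigma^1(v(x),\xi)$ and $b=\Sigma^2(v(x),\xi)$, where $v\in H^\infty(\R^d;\R^p)$ and the $\Sigma^j$ are smooth, with $|\partial_v^\alpha\partial_\xi^\beta\Sigma^j|\lesssim\langle\xi\rangle^{m_j-|\beta|}$ locally uniformly in $v$. Then
\[
|(\Rn(a,b)-\Rn(b,a))u|_{H^s}\le C_\Sigma(|v|_\infty)\big(|\nabla^{n+1}v|_\infty|u|_{H^{s+m-n-1}}+|v|_{H^{s+m}}|u|_{C_*^0}\big).
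\]
\end{cor}

\begin{proof}
Cut $\Sigma^j$ off outside a ball containing the values of $v$, and expand it in a Fourier series $\sum_\lambda e^{i\lambda\cdot v}\Sigma^j_\lambda(\xi)$. The seminorms of $\Sigma^j_\lambda$ decay rapidly in $\lambda$. For a product one has $\tN_{k,t}^{m_j}(w(x)\Sigma^j_\lambda(\xi))\sim|w|_{H^t}M_k^{m_j}(\Sigma^j_\lambda)$. Moser's composition estimate and the Landau--Kolmogorov inequalities bound $|e^{i\lambda\cdot v}-1|_{H^{s+m}}$ by $|v|_{H^{s+m}}$, and $|\nabla^{n+1}e^{i\lambda\cdot v}|_\infty$ by $|\nabla^{n+1}v|_\infty$, up to a factor $C(|v|_\infty)\langle\lambda\rangle^C$. Also, $\Rn$ vanishes when its second argument does not depend on $x$. Now apply the first statement of Theorem \ref{T4}.iii, with $\mu=m$, to $\Rn(a,b)$ and to $\Rn(b,a)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{Lchirp}}\label{A1}

Since $\sqrt2$ has bounded partial quotients, a theorem of Hardy and Littlewood \cite{HL} gives $|\sum_{y=1}^Ye^{i\pi\sqrt2y^2+iy\xi}|\lesssim\sqrt Y$, uniformly in $\xi\in\R$. Hence $|\sum_{y\in Q}\overline{\varepsilon_y}e^{iy\cdot\xi}|\lesssim(\#Q)^{1/2}$ for every box $Q\subset\Z^d$. Put $k=p+d/2$ and
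\[
G=\sum_{\nu=1}^JG_\nu,\qquad G_\nu=2^{-\nu(p+d)}\sum_y\theta(2^{-\nu}y)\overline{\varepsilon_y}e^{iy\cdot\xi}.
\]
Summation by parts gives $|G_\nu|_\infty\lesssim2^{-\nu k}$. For periodic $g$, let $\Lambda(g)=\sum\psi(2^{-J-1}y)y_1^pg_y\varepsilon_y$. Then $\Lambda(G)\sim J$. It suffices to find functions $g$ with $|\Lambda(g)|/\|g\|_{C^k}\to\infty$ as $J\to\infty$, since a multiple of $\psi(2^{-J-1}D)g$ then has the required properties.

If $k\notin\N$, then $\|G\|_{C^k}\lesssim1$, and we take $g=G$.

If $k\in\N$, the Littlewood--Paley inequality gives $\|G\|_{W^{k,4}}\lesssim\sqrt J$. The Cauchy--Schwarz inequality gives $|\Lambda(g)|\lesssim\sqrt J\|g\|_{W^{k,2}}$. By the theorem of DeVore and Scherer \cite{DS} and reiteration, $W^{k,4}=(W^{k,2},W^{k,\infty})_{1/2,4}$; this passes to the torus by a partition of unity. So for each $t>0$ there is $g$ with
\[
\|G-g\|_{W^{k,2}}\lesssim t\sqrt J,\qquad\|g\|_{W^{k,\infty}}\lesssim t^{-1}\sqrt J .
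\]
For a small fixed $t$ we obtain $|\Lambda(g)|\gtrsim J$ and $\|g\|_{W^{k,\infty}}\lesssim\sqrt J$. \qed

\section{Proof of Lemma \ref{Llip}}\label{A2}

As in \cite{F}, we use oscillations which cancel in the derivatives of $f$ and $g$ but add up in the remainder. It is enough to find trigonometric polynomials $f(\xi_1)$ and $g(x_1)$ with real frequencies. Indeed, if we multiply them by $\psi(\epsilon\,\cdot)$, the derivatives of order $n+1$ increase by $O(\epsilon)$, and the remainders converge strongly as $\epsilon\to0$.

Let $J$ be even, let $L$ be a large integer, and put $P(z)=(1+\cos z)/2$. For $1\le j,q\le J$, set $z_j=L^{2j}\xi_1$, $z'_q=2\pi L^{1-2q}x_1$ and
\[
F_j=(-1)^j\cos z_j\prod_{j'<j}P(z_{j'}),\qquad G_q=(-1)^q\cos z'_q\prod_{q'>q}P(z'_{q'}).
\]
The products $\Pi_j=\prod_{j'\le j}P(z_{j'})$ form a nonincreasing sequence in $[0,1]$, and $F_j=(-1)^j(2\Pi_j-\Pi_{j-1})$. Hence $|\sum F_j|\le3$, and likewise $|\sum G_q|\le3$. The frequencies $y$ of $F_j$ and $\eta$ of $G_q$ satisfy $|y|\sim L^{2j}$ and $|\eta|\sim L^{1-2q}$. They are nonzero, so termwise integration defines $f$ and $g$ with $\partial_{\xi_1}^{n+1}f=\sum F_j$ and $D_{x_1}^{n+1}g=\sum G_q$.

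Let $E(t)=(it)^{-n-1}\big(e^{it}-\sum_{p\le n}(it)^p/p!\big)$. Then
\[
\Rn\Big(\frac{e^{iy\xi_1}}{(iy)^{n+1}},\frac{e^{i\eta x_1}}{\eta^{n+1}}\Big)=E(y\eta)\,e^{i\eta x_1}e^{iyD_{x_1}} .
\]
As $L\to\infty$, $E(y\eta)$ tends to $1/(n+1)!$ if $j<q$, and to $0$ if $j\ge q$. For fixed $J$ we therefore have, in operator norm,
\[
(n+1)!\,\Rn(f,g)=\sum_{j<q}G_q(x)F_j(D)+o(1).
\]

Let $Y=\{\sum_{j=1}^Jn_jL^{2j}:n_j\in\N,\ n_j<\sqrt L\}$, and let $w$ be the function $\sum_{y\in Y}\theta(x-ye_1)$, normalized in $L^2$. Translation by $L^{2j}$ maps all but a fraction $O(L^{-1/2})$ of $Y$ into $Y$. On the support of $w$ we have $L^{1-2q}x_1\in\Z+O(L^{-1/2})$. Consequently $F_j(D)w=(-1)^jw+o(1)$ and $G_qw=(-1)^qw+o(1)$ in $L^2$. It follows that
\[
(n+1)!\,|\Rn(f,g)w|_2\longrightarrow\Big|\sum_{j<q}(-1)^{j+q}\Big|=\frac J2 .
\]
Dividing $f$ and $g$ by $4$ and taking $J$ large proves the lemma. \qed

\end{document}
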